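\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Cr}{Cr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Calo}{\mathcal{O}}
\newcommand{\Calp}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Point configurations with large symmetry groups]{Finite orbits and large symmetry groups for the Cremona action on point configurations}
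\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Weyl group of type $T_{a,b,c}$ acts by Cremona transformations on
configurations of $b+c$ points of $(\Pj^{c-1})^{a-1}$. When the group is
infinite, its finite orbits consist of the Cremona special sets, first studied
by Coble. Using nodal K3 surfaces, we construct complex Cremona special sets for
every infinite type with $a+b+c\le 12$, and for the types $T_{2,5,6}$ and
$T_{4,4,5}$. Seven of these types are indefinite and occur only in products of
two or more projective spaces, where Dolgachev began the search for new
examples. We also answer a question of Cantat and Dolgachev in the negative: for
every $n\ge10$ there is a blowup of the plane at $n$ points which is not Cremona
special, but whose automorphism group is Zariski dense in the orthogonal group
of $K^\perp$.
\end{abstract}

\maketitle

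\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The subject of this paper is the existence of finite sets of points with very
many Cremona symmetries. We work over $\C$. Fix integers $a,b,c\ge2$ such that
\begin{equation}
    \label{eq:infinite}
    \frac1a+\frac1b+\frac1c\le1,
\end{equation}
and put $m=b+c$. A \emph{configuration} is an ordered $m$-tuple
$\Calp=(p_1,\dots,p_m)$ of points of $(\Pj^{c-1})^{a-1}$, taken up to the action
of $\PGL(c,\C)^{a-1}$. We write $p_j^i$ for the projection of $p_j$ to the
$i$-th factor. The configuration is \emph{linearly general} if, for each $i$,
any $c$ of the points $p_1^i,\dots,p_m^i$ are linearly independent.

In that case there are coordinates $[x^i_1:\cdots:x^i_c]$ on the $i$-th factor
in which $p_1^i,\dots,p_c^i$ are the coordinate points. The \emph{standard
Cremona transformation} of the product is then
\begin{equation}
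    \label{eq:cremona}
    \Cr\colon\qquad x^1_k\longmapsto\frac1{x^1_k},\qquad
    x^i_k\longmapsto\frac{x^i_k}{x^1_k}\quad\text{for }i\ge2.
\end{equation}

\begin{definition}[\cite{CobleBook,DO,Mukai}]
    \label{def:moves}
    An \emph{elementary move} on a linearly general configuration is one of the
    following operations:
    \begin{enumerate}
        \item exchanging two consecutive points;
        \item exchanging two consecutive factors;
        \item keeping $p_1,\dots,p_c$, and replacing $p_j$ by $\Cr(p_j)$ for
            all $j>c$.
    \end{enumerate}
    A configuration is \emph{Cremona general} if it is linearly general and
    remains so after any sequence of elementary moves. It is \emph{Cremona
    special} if, in addition, these sequences produce only finitely many
    configurations.
\end{definition}

The moves are governed by a reflection group. Let $L$ be the lattice with basis
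$h_1,\dots,h_{a-1},e_1,\dots,e_m$ and pairing
\begin{equation}
    \label{eq:pairing}
    h_i\cdot h_{i'}=c-1-\delta_{ii'},\qquad h_i\cdot e_j=0,\qquad
    e_j\cdot e_{j'}=-\delta_{jj'}.
\end{equation}
The three kinds of move correspond, in order, to the \emph{simple roots}
\begin{equation}
    \label{eq:roots}
    e_j-e_{j+1},\qquad h_{i+1}-h_i,\qquad \alpha_0=h_1-e_1-\cdots-e_c.
\end{equation}
These vectors have square $-2$. Their Dynkin diagram is the tree $T_{a,b,c}$
whose arms have $a$, $b$ and $c$ vertices, the centre included. The reflections
$s_\alpha(v)=v+(v\cdot\alpha)\alpha$ in the simple roots generate the \emph{Weyl
group} $W$, and \eqref{eq:infinite} says that $W$ is infinite. The type is
\emph{affine} if equality holds in \eqref{eq:infinite}, and \emph{indefinite}
otherwise. Denoting by $L^*$ the dual lattice, we set
\begin{equation}
    \label{eq:congruence}
    W(2)=\{w\in W\mid (w-1)L^*\subset 2L\}.
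\end{equation}
This is the kernel of the action of $W$ on the finite group $L^*/2L$, so it is a
normal subgroup of finite index.

\begin{remark}[\cite{DO,Mukai}]
    \label{rem:action}
    The elementary moves generate an action of $W$ on Cremona general
    configurations, called the \emph{Cremona action}. The group $L$ is the
    Picard group of the blowup of $(\Pj^{c-1})^{a-1}$ at $\Calp$. Each move
    lifts to a map between blowups which is an isomorphism in codimension one
    and induces the corresponding reflection on $L$. Thus the stabiliser of
    $\Calp$ in $W$ is realised by pseudo-automorphisms of the blowup.
\end{remark}

The classical Cremona special sets of affine type are those of Halphen and their
analogues, whose symmetries are translations along an elliptic fibration.
Examples of indefinite type are much rarer. Coble found the ten nodes of a
rational plane sextic, of type $T_{2,3,7}$, and the ten nodes of a Cayley
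quartic symmetroid, of type $T_{2,4,6}$ (see \cite{Coble1919,CobleBook}).
Dropping one node of the symmetroid gives type $T_{2,4,5}$. In positive
characteristic, Harbourne obtained further examples on a cuspidal cubic
\cite{Harbourne}. Cantat and Dolgachev classified the Cremona special sets of the
plane \cite{CD}. They pointed out that their methods do not extend to higher
dimension \cite[Remark 1.1.c]{CD}.

The search for new examples in products of projective spaces was started by
Dolgachev \cite{Dolgachev}. The types with $a,b,c\ge3$ are of particular
interest, since their diagrams never occur for points in a single projective
space. As far as we know, all previously published complex examples of
indefinite type have one of Coble's three diagrams. Our main result, proved in
Sections \ref{sec:weyl}, \ref{sec:k3} and \ref{sec:orbits}, is the following.

\begin{theorem}
    \label{thm:main}
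    Suppose that $a,b,c\ge2$ satisfy \eqref{eq:infinite} and one of the
    following conditions:
    \begin{itemize}
        \item[\textit{(A)}] $a+b+c\le12$;
        \item[\textit{(B)}] $(a,b,c)$ is $(5,2,6)$, $(5,4,4)$ or $(5,6,2)$.
    \end{itemize}
    Then there is a Cremona general configuration of $b+c$ points in
    $(\Pj^{c-1})^{a-1}$ which is fixed by $W(2)$. In particular, it is Cremona
    special.
\end{theorem}

Theorem \ref{thm:main} covers fifteen diagrams. They are the three affine ones,
the three of Coble, and the nine listed in Table \ref{tab:types}.

\begin{table}[ht]
    \centering
    \begin{tabular}{lcc}
        \toprule
        Diagram & Ambient space & Number of points\\
        \midrule
        $T_{2,5,5}$ & $\Pj^4$ & $10$\\
        $T_{2,5,6}$ & $(\Pj^1)^4$ & $8$\\
        $T_{3,3,4}$, $T_{3,3,5}$, $T_{3,3,6}$ & $(\Pj^2)^2$ & $7$, $8$, $9$\\
        $T_{3,4,4}$, $T_{3,4,5}$ & $(\Pj^3)^2$ & $8$, $9$\\
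        $T_{4,4,4}$ & $(\Pj^3)^3$ & $8$\\
        $T_{4,4,5}$ & $(\Pj^3)^4$ & $8$\\
        \bottomrule
    \end{tabular}
    \medskip
    \caption{The indefinite diagrams in Theorem \ref{thm:main} other than
    Coble's, each with one choice of ambient space.}
    \label{tab:types}
\end{table}

The points are the images of disjoint $(-2)$-curves on a K3 surface. In case
\textit{(A)} its Picard lattice is $L$ with the pairing doubled, and in case
\textit{(B)} it is an overlattice of index two. We show that $W$ preserves the
ample cone, and that an elementary move changes only the marking of the surface.
The Torelli theorem then makes the orbit finite. For ten points in the plane,
this surface is the double cover branched along Coble's sextic (see
\cite[Section 3]{DK}). The use of the Torelli theorem to realise a congruence
subgroup of level two is familiar from the theory of Enriques surfaces
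\cite{BP}.

Our second result concerns the plane. Let $X$ be the blowup of $\Pj^2$ at
$n\ge10$ points, so that $(a,b,c)=(2,n-3,3)$. By the theorem of Kantor and
Nagata, the image $\Aut(X)^*$ of $\Aut(X)$ in the isometry group of $\Pic(X)=L$
lies in $W$. Following \cite{CD}, the surface is called Cremona special if this
image has finite index in $W$. Cantat and Dolgachev asked whether $X$ must be
Cremona special as soon as $\Aut(X)^*$ is Zariski dense in
$\mathrm{O}(K_X^\perp\otimes\R)$ \cite[Remark 1.1.b]{CD}. The answer is negative
for every $n\ge10$.

\begin{theorem}
    \label{thm:dense}
    For every $n\ge10$ there is a blowup $X$ of $\Pj^2$ at $n$ distinct points
    such that $\Aut(X)^*$ is Zariski dense in $\mathrm{O}(K_X^\perp\otimes\R)$
    and has infinite index in $W$.
\end{theorem}

The paper is organised as follows. In \textsc{Section \ref{sec:weyl}} we prove a
positivity property of the vectors of square $-1$ in $L$. In \textsc{Section
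\ref{sec:k3}} we construct the K3 surfaces and describe their ample cones. In
\textsc{Section \ref{sec:orbits}} we obtain the configurations and complete the
proof of Theorem \ref{thm:main}. \textsc{Section \ref{sec:dense}} proves Theorem
\ref{thm:dense} and can be read independently. In \textsc{Section
\ref{sec:concl}} we state what remains open.

\section{The Weyl group and the exceptional vectors}
\label{sec:weyl}

In this section we assume only \eqref{eq:infinite}.

\begin{notation}
    We write a vector of $L$ as $v=\sum_i d_ih_i-\sum_j\mu_je_j$, and we call
    $d=\sum_id_i$ its \emph{degree}. We also put $\omega=h_1+\cdots+h_{a-1}$,
    $\kappa=(a-1)(c-1)-1$ and $s_0=s_{\alpha_0}$.
\end{notation}

From \eqref{eq:pairing} we get
\begin{equation}
    \label{eq:square}
    v^2=(c-1)d^2-\sum_id_i^2-\sum_j\mu_j^2,\qquad
    v\cdot h_i=(c-1)d-d_i,\qquad v\cdot\omega=\kappa d.
\end{equation}
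Condition \eqref{eq:infinite} excludes $a=c=2$, so $\kappa\ge1$. Hence
$\omega^2>0$. The orthogonal complement of $\omega$ consists of the vectors of
degree zero, and it is negative definite. So $L$ has signature $(1,a+b+c-2)$.

\begin{definition}
    A vector $v\in L$ is \emph{exceptional} if $v^2=-1$. An exceptional vector
    is \emph{positive} if it has positive degree or is one of the $e_j$.
\end{definition}

By \eqref{eq:square}, the exceptional vectors of degree zero are the $\pm e_j$.
So, if $v$ is exceptional, exactly one of $v$ and $-v$ is positive.

\begin{lemma}
    \label{lem:inequalities}
    Fix an integer $t>\sqrt{mc}$ and put $A=t\omega-\sum_je_j$. Then $A^2>0$.
    Every positive exceptional vector $v$ satisfies $v\cdot A>0$ and
    $v\cdot h_i\ge0$ for all $i$.
\end{lemma}

\begin{proof}
    We have $A^2=t^2\omega^2-m>0$. The inequalities are clear for $v=e_j$, so
    suppose $d\ge1$. The equation $v^2=-1$ reads
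    \begin{equation}
        \label{eq:sphere}
        \sum_id_i^2+\sum_j\mu_j^2=(c-1)d^2+1.
    \end{equation}
    The right hand side is at most $cd^2$. By the Cauchy--Schwarz inequality,
    $\sum_j\mu_j\le d\sqrt{mc}$, and so $v\cdot A=t\kappa d-\sum_j\mu_j>0$.
    Moreover $d_i^2\le(c-1)d^2+1<((c-1)d+1)^2$. Thus $d_i\le(c-1)d$, that is,
    $v\cdot h_i\ge0$.
\end{proof}

The next statement is the main result of this section.

\begin{proposition}
    \label{prop:positive}
    The group $W$ preserves the set of positive exceptional vectors.
\end{proposition}

\begin{proof}
    This is clear for permutations of the $e_j$ and of the $h_i$, so it suffices
    to consider $s_0$. The vector $s_0(e_j)$ equals $e_j+\alpha_0$ if $j\le c$,
    and $e_j$ otherwise. In both cases it is positive.

    Now let $v$ be exceptional of degree $d\ge1$. The degree of $s_0(v)$ is
    \begin{equation}
        d+v\cdot\alpha_0=cd-(d_1+\mu_1+\cdots+\mu_c).
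    \end{equation}
    By \eqref{eq:sphere} and the Cauchy--Schwarz inequality,
    \begin{equation}
        (d_1+\mu_1+\cdots+\mu_c)^2\le(c+1)\bigl((c-1)d^2+1\bigr)<(cd+1)^2.
    \end{equation}
    Indeed, the last two terms differ by $d^2+2cd-c>0$. So $s_0(v)$ has
    non-negative degree. If it were not positive, it would equal $-e_j$ for some
    $j$. Then $v=-s_0(e_j)$ would have degree $0$ or $-1$, a contradiction.
\end{proof}

\section{The K3 surfaces and their ample cones}
\label{sec:k3}

In this section and the next, $(a,b,c)$ is as in Theorem \ref{thm:main}. For a
lattice $G$, we denote by $G(2)$ the same group with the pairing doubled. On
$L\otimes\mathbb{Q}$ we write $\langle v,v'\rangle=2\,v\cdot v'$. The hyperbolic
plane is denoted by $U$, the lattice $E_8$ is negative definite, and
$\Lambda=U^{3}\oplus E_8^{2}$ is the K3 lattice.

\begin{definition}
    \label{def:M}
    In case \textit{(A)} we put $M=L(2)$. In case \textit{(B)}, where $m=8$ and
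    $c$ is even, we put
    \begin{equation}
        M=L(2)+\Z\,\varepsilon,\qquad \varepsilon=\tfrac12(e_1+\cdots+e_8).
    \end{equation}
\end{definition}

\begin{lemma}
    \label{lem:M}
    The lattice $M$ is even, and it has the following properties.
    \begin{enumerate}
        \item Its vectors of square $-2$ are the exceptional vectors of $L$.
        \item Each $h_i$ is primitive in $M$, and
            $\langle h_i,M\rangle\subset2\Z$.
        \item The group $W$ preserves $M$, and $W(2)$ acts trivially on $M^*/M$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    In both cases $M^*\subset L(2)^*=\frac12L^*$. So $(w-1)M^*\subset L\subset M$
    for $w\in W(2)$. The other assertions are immediate in case \textit{(A)}.

    In case \textit{(B)} we have $\langle\varepsilon,\varepsilon\rangle=-4$, and
    $\langle\varepsilon,v\rangle=\sum_j\mu_j$ for $v\in L$. Since $c$ is even,
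    \eqref{eq:square} gives $v^2\equiv\sum_j\mu_j\pmod2$. Hence
    \begin{equation}
        \langle\varepsilon+v,\varepsilon+v\rangle
        =-4+2\sum_j\mu_j+2v^2\equiv0\pmod4.
    \end{equation}
    So $M$ is even and (1) holds. Property (2) holds because $\varepsilon$ is a
    combination of the $e_j$ alone. Finally,
    $s_0(\varepsilon)=\varepsilon+\frac c2\alpha_0\in M$, and the other simple
    reflections fix $\varepsilon$.
\end{proof}

We use two results of Nikulin \cite[Theorem 1.12.4 and Corollary 1.6.2]{Nikulin}.
\begin{itemize}
    \item[(N1)] Let $\Lambda'$ be an indefinite even unimodular lattice of
        signature $(l_+,l_-)$. An even lattice of signature $(t_+,t_-)$ embeds
        primitively in $\Lambda'$ if $t_\pm\le l_\pm$ and
        $2(t_++t_-)\le l_++l_-$.
    \item[(N2)] Two even lattices are orthogonal complements of each other in
        some even unimodular lattice if and only if their discriminant quadratic
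        forms are opposite.
\end{itemize}

\begin{proposition}
    \label{prop:embedding}
    The lattice $M$ embeds primitively in $\Lambda$.
\end{proposition}

\begin{proof}
    \emph{Case (A).} The rank of $M$ is $a+b+c-1\le11$, so (N1) applies.

    \emph{Case (B).} We have $M=H(2)\oplus N$. Here $H\subset L$ is spanned by
    $h_1,\dots,h_4$, and $N\subset M$ is the Nikulin lattice, spanned by the
    $e_j$ and $\varepsilon$. The lattice $H$ is even, of signature $(1,3)$ and
    odd determinant $5-4c$. By (N1) it embeds primitively in
    $\Lambda'=U^3\oplus E_8$. Its orthogonal complement $H'$ has signature
    $(2,8)$ and odd determinant.

    We claim that $M$ and $H'(2)$ have opposite discriminant forms. By (N2), $M$
    is then primitive in an even unimodular lattice of signature $(3,19)$, which
    is isomorphic to $\Lambda$.

    At an odd prime, $N$ and $\Lambda'(2)$ are unimodular, while $H(2)$ and
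    $H'(2)$ are orthogonal complements in $\Lambda'(2)$. So the odd parts of the
    two discriminant forms are opposite.

    If $G$ is even of odd determinant, the $2$-part of the discriminant form of
    $G(2)$ is the non-degenerate quadratic form $x\mapsto x^2/2\bmod2$ on the
    $\mathbb{F}_2$-vector space $G/2G$. Such a form is equal to its opposite,
    and it is determined by its dimension and its Arf invariant. The sublattice
    $H\oplus H'$ has odd index in $\Lambda'$, and $\Lambda'/2\Lambda'$ has Arf
    invariant zero. So $H/2H$ and $H'/2H'$ have the same Arf invariant.

    The group $N^*/N$ consists of the classes $\frac12\sum_{j\in J}e_j$, where
    $J\subset\{1,\dots,8\}$ has even cardinality and is taken up to complement.
    The quadratic form is $|J|/2\bmod2$. It has dimension $6$ and $1+35=36$
    zeros, so its Arf invariant is zero. Therefore the $2$-parts for $M$ and for
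    $H'(2)$ both have dimension $10$ and the same Arf invariant. This proves the
    claim.
\end{proof}

We now recall the standard facts on projective K3 surfaces that we need (see
\cite[Chapters 2, 7, 8 and 14]{Huybrechts}; (K3) is due to Saint-Donat
\cite{SD}).
\begin{itemize}
    \item[(K1)] Every primitive sublattice of $\Lambda$ of signature $(1,r)$ is
        isometric to the Picard lattice of a projective K3 surface $Z$.
    \item[(K2)] If $v\in\Pic(Z)$ has square $-2$, then $v$ or $-v$ is effective.
        A class in the positive cone is ample if and only if it is positive on
        all effective classes of square $-2$. The analogous statement with
        closed conditions describes the nef classes. A class of positive square
        which is orthogonal to no class of square $-2$ is sent to an ample class
        by some isometry of $\Pic(Z)$.
    \item[(K3)] Let $h\ne0$ be a primitive nef class with
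        $\langle h,\Pic(Z)\rangle\subset2\Z$. Then $|h|$ has no base points, and
        $h^0(h)=2+\frac12\langle h,h\rangle$.
    \item[(K4)] An isometry of $\Pic(Z)$ which preserves the ample cone and acts
        trivially on the discriminant group is induced by an automorphism of
        $Z$. This is the Torelli theorem, applied to the extension by the
        identity on the transcendental lattice.
\end{itemize}

\begin{proposition}
    \label{prop:surface}
    There is a projective K3 surface $Z$, with an identification $\Pic(Z)=M$,
    such that the following statements hold for every $w\in W$.
    \begin{enumerate}
        \item The isometry $w$ preserves the ample cone.
        \item The class $w(\alpha_0)$ is not effective.
        \item Each linear system $|w(h_i)|$ has dimension $c-1$ and no base
            points.
        \item The classes $w(e_1),\dots,w(e_m)$ are those of pairwise disjoint
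            smooth rational curves.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Proposition \ref{prop:embedding} and (K1) give a surface $Z$ with
    $\Pic(Z)\cong M$. By Lemmas \ref{lem:inequalities} and \ref{lem:M}(1), the
    class $A$ has positive square and is orthogonal to no class of square $-2$.
    By (K2) we may choose the identification so that $A$ is ample. The effective
    classes of square $-2$ are then exactly the positive exceptional vectors.

    (1) Reflections in vectors of negative square preserve the positive cone. So
    the assertion follows from Proposition \ref{prop:positive} and (K2).

    (2) The classes $w(A)$ and $ws_0(A)$ are ample by (1). Their products with
    $w(\alpha_0)$ are opposite, so they cannot both be positive.

    (3) The class $h_i$ lies in the closed positive cone, since
    $h_i^2=c-2\ge0$ and $h_i\cdot A>0$. It is nef by Lemma
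    \ref{lem:inequalities}, and hence so is $w(h_i)$. Lemma \ref{lem:M} allows
    us to apply (K3), with $\langle h_i,h_i\rangle=2c-4$.

    (4) The class $w(e_j)$ is effective by Proposition \ref{prop:positive}. It
    is orthogonal to $w(\omega)$, which is nef and has positive square. So every
    component of a divisor of class $w(e_j)$ is orthogonal to $w(\omega)$. By
    the Hodge index theorem, each component is a smooth rational curve of square
    $-2$. The effective classes of square $-2$ orthogonal to $w(\omega)$ are
    $w(e_1),\dots,w(e_m)$. These are linearly independent, so the divisor is
    reduced and irreducible. The curves are disjoint because their classes are
    orthogonal.
\end{proof}

\section{Construction of the finite orbits}
\label{sec:orbits}

Fix a surface $Z$ as in Proposition \ref{prop:surface}. For $w\in W$, let
$\varphi_i^w\colon Z\to\Pj^{c-1}$ be the morphism given by $|w(h_i)|$, and let
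$N_j^w$ be the curve of class $w(e_j)$. Since $h_i\cdot e_j=0$, the morphism
$\varphi^w_i$ contracts $N^w_j$ to a point.

\begin{definition}
    We denote by $\Calp(w)$ the configuration given by
    $p_j^i=\varphi_i^w(N_j^w)$.
\end{definition}

Different bases of the spaces of sections give projectively equivalent tuples,
so $\Calp(w)$ is well defined.

\begin{lemma}
    \label{lem:general}
    For every $w\in W$, the configuration $\Calp(w)$ is linearly general.
\end{lemma}

\begin{proof}
    Suppose that the points $p_j^i$, for $j\in J$, lie in a hyperplane, where
    $|J|=c$. Then a nonzero section of $w(h_i)$ vanishes on the curves $N_j^w$,
    for $j\in J$. So $w(h_i-\sum_{j\in J}e_j)$ is effective. This class lies in
    the $W$-orbit of $\alpha_0$, which contradicts Proposition
    \ref{prop:surface}(2).
\end{proof}

The next proposition identifies the Cremona action with the change of marking.

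\begin{proposition}
    \label{prop:moves}
    Let $\alpha$ be a simple root and let $w\in W$. The elementary move
    corresponding to $\alpha$ sends $\Calp(w)$ to $\Calp(ws_\alpha)$.
\end{proposition}

\begin{proof}
    For the first two kinds of move this follows from the definition. Let
    $\alpha=\alpha_0$. To lighten the notation we omit $w$ when writing classes.

    For $k\le c$, let $\nu_k$ be an equation of $N_k^w$, and put
    $\nu=\nu_1\cdots\nu_c$. By Lemma \ref{lem:general} there is a basis
    $x^i_1,\dots,x^i_c$ of $H^0(Z,h_i)$ in which $p^i_1,\dots,p^i_c$ are the
    coordinate points. The section $x_k^i$ vanishes on $N_j^w$ for all $j\le c$
    with $j\ne k$. So there are nonzero sections $t^i_k$ such that
    \begin{equation}
        \label{eq:x}
        x_k^i=t_k^i\,\frac{\nu}{\nu_k}.
    \end{equation}
    The section $\rho_k=t_k^1$ has class $\alpha_0+e_k=s_0(e_k)$. Hence it is an
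    equation of the curve $R_k=N_k^{ws_0}$, which is the only effective divisor
    in that class. Put $\rho=\rho_1\cdots\rho_c$, and define
    \begin{equation}
        \label{eq:y}
        y_k^1=\nu_k\,\frac{\rho}{\rho_k},\qquad
        y_k^i=t_k^i\,\frac{\rho}{\rho_k}\quad\text{for }i\ge2.
    \end{equation}
    These are nonzero regular sections. Their classes are, respectively,
    \begin{equation}
        h_1+(c-2)\alpha_0=s_0(h_1),\qquad h_i+(c-1)\alpha_0=s_0(h_i).
    \end{equation}

    The section $y^i_k$ vanishes on $R_j$ for all $j\le c$ with $j\ne k$. By
    Lemma \ref{lem:general}, applied to $ws_0$, it does not also vanish on
    $R_k$. So $y^i_1,\dots,y^i_c$ is a basis of $H^0(Z,s_0(h_i))$. In these
    bases, the first $c$ points of $\Calp(ws_0)$ are the coordinate points.

    Now let $j>c$. Then $s_0(e_j)=e_j$, so $N_j^{ws_0}=N_j^w$. This curve is
    disjoint from $N_k^w$ and $R_k$ for $k\le c$. Thus $\nu$, $\rho$ and the
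    $x^1_k$ vanish nowhere on it. From \eqref{eq:x} and \eqref{eq:y} we obtain
    \begin{equation}
        y_k^1=\nu\rho\,\frac1{x_k^1},\qquad
        y_k^i=\rho\,\frac{x_k^i}{x_k^1}\quad\text{for }i\ge2.
    \end{equation}
    Comparing with \eqref{eq:cremona}, we see that the $j$-th point of
    $\Calp(ws_0)$ is $\Cr(p_j)$.
\end{proof}

\begin{lemma}
    \label{lem:torelli}
    If $\gamma\in W(2)$ and $w\in W$, then $\Calp(\gamma w)=\Calp(w)$.
\end{lemma}

\begin{proof}
    By Lemma \ref{lem:M}(3), Proposition \ref{prop:surface}(1) and (K4), we have
    $\gamma=g^*$ for some $g\in\Aut(Z)$. Then $N_j^{\gamma w}=g^{-1}(N_j^w)$.
    For suitable bases we also have $\varphi_i^{\gamma w}=\varphi_i^w\circ g$.
    Hence $\varphi_i^{\gamma w}(N_j^{\gamma w})=\varphi_i^w(N_j^w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Consider $\Calp(1)$. By Lemma \ref{lem:general} and Proposition
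    \ref{prop:moves}, every sequence of elementary moves can be applied to it.
    The result is the linearly general configuration $\Calp(w)$, where $w$ is
    the product of the corresponding reflections. So $\Calp(1)$ is Cremona
    general. By Lemma \ref{lem:torelli} it is fixed by $W(2)$, and its orbit has
    at most $[W:W(2)]$ elements.
\end{proof}

\section{Zariski dense groups of infinite index}
\label{sec:dense}

In this section we prove Theorem \ref{thm:dense}. The points will be torsion
points of a smooth cubic, and we use automorphisms which fix the cubic
pointwise. Torsion points on a cubic also underlie Harbourne's examples
\cite{Harbourne}, and large groups fixing a smooth cubic pointwise were
constructed by Blanc \cite{Blanc}. We write $h$ for the class of a line.

For $f,u\in L\otimes\R$ with $f^2=f\cdot u=0$, consider the transvection
\begin{equation}
    \label{eq:transvection}
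    T_{f,u}(v)=v+(v\cdot f)u-(v\cdot u)f-\tfrac12u^2(v\cdot f)f.
\end{equation}
It is the exponential of $f\wedge u\colon v\mapsto(v\cdot f)u-(v\cdot u)f$. We
need the following classical result on Halphen surfaces.

\begin{proposition}[{\cite[Proposition 2.2 and Theorem 2.10]{CD}}]
    \label{prop:halphen}
    Let $Y$ be the blowup of $\Pj^2$ at nine points of a smooth cubic $C$.
    Suppose that $-K_Y|_C$ has finite order $k$, and that $Y$ contains no
    $(-2)$-curve. Then $\Aut(Y)^*$ contains $T_{-K_Y,ku}$ for every
    $u\in K_Y^\perp$.
\end{proposition}

\subsection{The choice of the points}

Let $C\subset\Pj^2$ be a smooth cubic, and let $\tau\in\Pic^0(C)$ have order
$31$. We also denote by $C$ its strict transforms. Since $\Pic^0(C)$ is
divisible, there are distinct points $p_1,\dots,p_8\in C$ such that each of the
eight simple roots
\begin{equation}
    h-e_1-e_2-e_3,\qquad e_1-e_2,\quad\dots,\quad e_7-e_8
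\end{equation}
restricts to $\tau$ on $C$. Let $S$ be the blowup of these points, and let
$E=K_S^\perp\cong E_8$.

The positive roots of $E_8$ have heights between $1$ and $29$. So every root of
$E$ restricts to a class of order $31$ on $C$. A $(-2)$-curve would be disjoint
from $C$, so $S$ contains none. Thus $S$ is a del Pezzo surface of degree one.

We take the base point $o$ of $|-K_S|$ as the origin of $C$. The Bertini
involution $\beta$ of $S$ fixes $K_S$, acts as $-1$ on $E$, and acts as
$p\mapsto-p$ on $C$. For $i\le8$ the class $e_i+K_S$ is a root of $E$, so $p_i$
has order $31$.

Write $n-8=2q+r$ with $q\ge1$ odd and $0\le r\le3$. Choose distinct nonzero
points $p_9,\dots,p_n\in C$ whose orders are powers of $2$. We require that they
consist of $q$ pairs of opposite points and $r$ points of order $2$, and that
$p_{10}=-p_9$. Let $X$ be the blowup of $\Pj^2$ at $p_1,\dots,p_n$.

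For $j\ge9$, put $f_j=-K_S-e_j\in\Pic(X)$. These classes are orthogonal to $K_X$
and to $E$, and $f_j\cdot f_{j'}=1-\delta_{jj'}$. Since $n-8\ge2$, they form a
basis of a non-degenerate real subspace $F$. We get an orthogonal decomposition
\begin{equation}
    \label{eq:V}
    V=K_X^\perp\otimes\R=(E\otimes\R)\oplus F.
\end{equation}

\subsection{The Zariski closure}

\begin{lemma}
    \label{lem:twists}
    For each $j\ge9$ there is a subgroup $E^{(j)}\subset E$ of finite index such
    that $T_{f_j,u}\in\Aut(X)^*$ for all $u\in E^{(j)}$.
\end{lemma}

\begin{proof}
    Let $Y$ be the blowup of $S$ at $p_j$. Then $-K_Y=f_j$ restricts to $o-p_j$
    on $C$, a class whose order $k\ge2$ is a power of $2$. The vectors of square
    $-2$ in $K_Y^\perp=E\oplus\Z f_j$ are the sums of a root of $E$ and a
    multiple of $f_j$. None of them is trivial on $C$, since $k$ is prime to
    $31$. So $Y$ has no $(-2)$-curve, and Proposition \ref{prop:halphen}
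    applies.

    Since $k\ge2$, the curve $C$ is the only member of $|-K_Y|$. So $\Aut(Y)$
    preserves $C$. It also preserves the set of points $p\in C$ such that
    $\Calo_C(p)$ is restricted from $Y$. This set is the finite subgroup
    generated by $\tau$ and $p_j$, and it has more than four elements. An
    automorphism of $C$ with more than four fixed points is the identity. Hence
    a subgroup of finite index of $\Aut(Y)$ fixes $C$ pointwise. This subgroup
    lifts to $X$ and fixes the classes of the remaining exceptional curves.
    These classes are orthogonal to $f_j$ and to $E$, so the lemma follows.
\end{proof}

\begin{proposition}
    \label{prop:dense}
    The group $\Aut(X)^*$ is Zariski dense in $\mathrm{O}(V)$.
\end{proposition}

\begin{proof}
    By Lemma \ref{lem:twists}, the Zariski closure contains $T_{f_j,u}$ for all
    $j\ge9$ and all $u\in E\otimes\R$. So its Lie algebra contains
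    $F\wedge(E\otimes\R)\subset\bigwedge^2V=\mathfrak{so}(V)$.

    Choose orthogonal bases of the two summands in \eqref{eq:V}. For distinct
    basis vectors $f,f'\in F$ and $u,u'\in E\otimes\R$, the bracket
    $[f\wedge u,f\wedge u']$ is a nonzero multiple of $u\wedge u'$. Likewise,
    $[f\wedge u,f'\wedge u]$ is a nonzero multiple of $f\wedge f'$. So the Lie
    algebra is $\mathfrak{so}(V)$, and the closure contains $\mathrm{SO}(V)$.

    Finally, $\beta$ permutes $p_9,\dots,p_n$, so it lifts to $X$. The lift
    fixes $K_X$, and its determinant on $\Pic(X)$ is $(-1)^8(-1)^q=-1$. So the
    closure is all of $\mathrm{O}(V)$.
\end{proof}

\subsection{The index}

The following proposition completes the proof of Theorem \ref{thm:dense}.

\begin{proposition}
    \label{prop:index}
    The group $\Aut(X)^*$ has infinite index in $W$.
\end{proposition}

\begin{proof}
    Consider the class
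    \begin{equation}
        D=f_9+f_{10}+(e_1-e_2)-(e_3-e_4).
    \end{equation}
    It satisfies $D^2=-2$, $D\cdot K_X=0$ and $D\cdot f_9=1$. Its degree is $6$,
    and its nonzero multiplicities are $3,3,2,2,2,2,1,1,1,1$. Two quadratic
    transformations, each based at the three largest multiplicities, turn it
    into the class of a conic through six points. A third gives the class of a
    line through three points. So $D$ lies in the $W$-orbit of $\alpha_0$, and
    the reflection $s=s_D$ belongs to $W$.

    We claim that $D$ is effective. Since $p_{10}=-p_9$, the restriction of $D$
    to $C$ is trivial. So there is an exact sequence
    \begin{equation}
        0\longrightarrow\Calo_X(D+K_X)\longrightarrow\Calo_X(D)
        \longrightarrow\Calo_C\longrightarrow0.
    \end{equation}
    As $D$ has positive degree, Serre duality gives $h^2(D+K_X)=h^2(D)=0$. Hence
    $h^1(D)\ge h^1(\Calo_C)=1$. By Riemann--Roch $\chi(D)=0$, and so
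    $h^0(D)\ge1$.

    Suppose that the index is finite. Choose $0\ne u\in E^{(9)}$ and put
    $T=T_{f_9,u}\in W$. Then $sT^ks\in\Aut(X)^*$ for infinitely many $k>0$. For
    these $k$, the class $sT^ks(h)$ is nef. Since $T^k=T_{f_9,ku}$, formula
    \eqref{eq:transvection} gives
    \begin{equation}
        \lim_{k\to\infty}\frac{sT^ks(h)}{k^2}
        =-\tfrac12u^2\,\bigl(s(h)\cdot f_9\bigr)\,s(f_9).
    \end{equation}
    The coefficient is positive, because $u^2<0$ and $s(h)$ lies in the positive
    cone. So $s(f_9)$ is nef. But $s(f_9)\cdot D=-f_9\cdot D=-1$, which
    contradicts the effectivity of $D$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We have shown that Coble's ten nodes of a rational sextic belong to a general
construction. A K3 surface with Picard lattice $L(2)$ carries a whole orbit of
the Cremona action, and the Torelli theorem makes this orbit finite. This settles
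the existence of complex Cremona special sets for all infinite diagrams
$T_{a,b,c}$ with at most ten vertices, and for two diagrams with eleven. We have
also shown that, in the plane, Zariski density of the automorphism group does not
force the surface to be Cremona special.

We have not classified the Cremona special sets in higher dimension. In
particular, we do not claim that the list in Theorem \ref{thm:main} is complete.
The bound in case \textit{(A)} is the limit of that construction. Indeed, the
discriminant group of $L(2)$ needs $a+b+c-1$ generators, so $L(2)$ has no
primitive embedding in $\Lambda$ when $a+b+c\ge13$. Further examples would
require other overlattices, as in case \textit{(B)}, or other varieties.

Finally, the surfaces of Theorem \ref{thm:dense} carry the effective root $D$, so
their points are not Cremona general. We do not know whether a Cremona general
configuration in the plane can have a Zariski dense stabiliser of infinite index.

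\begin{thebibliography}{99}

\bibitem{BP}
W. Barth and C. Peters, \emph{Automorphisms of Enriques surfaces}, Invent. Math.
\textbf{73} (1983), 383--411.

\bibitem{Blanc}
J. Blanc, \emph{On the inertia group of elliptic curves in the Cremona group of
the plane}, Michigan Math. J. \textbf{56} (2008), 315--330.

\bibitem{CD}
S. Cantat and I. Dolgachev, \emph{Rational surfaces with a large group of
automorphisms}, J. Amer. Math. Soc. \textbf{25} (2012), 863--905. Numbering as in
arXiv:1106.0930.

\bibitem{Coble1919}
A. B. Coble, \emph{The ten nodes of the rational sextic and of the Cayley
symmetroid}, Amer. J. Math. \textbf{41} (1919), 243--265.

\bibitem{CobleBook}
A. B. Coble, \emph{Algebraic geometry and theta functions}, Amer. Math. Soc.
Colloq. Publ. 10, 1929.

\bibitem{Dolgachev}
I. Dolgachev, \emph{Cremona special sets of points in products of projective
spaces}, in: Complex and differential geometry, Springer Proc. Math. 8, Springer,
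2011, 115--134.

\bibitem{DK}
I. Dolgachev and S. Kond\=o, \emph{The rationality of the moduli spaces of Coble
surfaces and of nodal Enriques surfaces}, arXiv:1201.6093.

\bibitem{DO}
I. Dolgachev and D. Ortland, \emph{Point sets in projective spaces and theta
functions}, Ast\'erisque \textbf{165} (1988).

\bibitem{Harbourne}
B. Harbourne, \emph{Blowings-up of $\Pj^2$ and their blowings-down}, Duke Math.
J. \textbf{52} (1985), 129--148.

\bibitem{Huybrechts}
D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Stud. Adv. Math. 158,
Cambridge University Press, 2016.

\bibitem{Mukai}
S. Mukai, \emph{Geometric realization of $T$-shaped root systems and
counterexamples to Hilbert's fourteenth problem}, in: Algebraic transformation
groups and algebraic varieties, Encyclopaedia Math. Sci. 132, Springer, 2004,
123--129.

\bibitem{Nikulin}
V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their
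applications}, Math. USSR-Izv. \textbf{14} (1980), 103--167.

\bibitem{SD}
B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math.
\textbf{96} (1974), 602--639.

\end{thebibliography}

\end{document}
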